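\documentclass[reqno,10pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Sus}{\mathsf{S}}
\newcommand{\kkE}{\mathit{KK}_{\mathcal{E}}}
\newcommand{\kE}{\underline{K}_{\mathcal{E}}}
\newcommand{\kD}{\underline{K}_{\mathcal{D}}}
\newcommand{\ksix}{K_{\mathrm{six}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pext}{Pext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tor}{tor}
\newcommand{\Homsix}{\Hom_{\mathrm{six}}}
\newcommand{\Extsix}{\Ext^1_{\mathrm{six}}}
\newcommand{\Pextsix}{\Pext_{\mathrm{six}}}
\newcommand{\CInn}{\overline{\operatorname{Inn}}}
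\newcommand{\limone}{\varprojlim\nolimits^{1}}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{propo}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{assumption}[theor]{Assumption}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{remar}[theor]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The multi-coefficient theorem for extensions]{The defect of the universal multi-coefficient theorem for extensions of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the kernel and the cokernel of the natural map from $\kkE(e_1,e_2)$ to $\Hom_\Lambda(\kE(e_1),\kE(e_2))$ for every extension $e_1$ of separable, nuclear $C^*$-algebras in the bootstrap category and every extension $e_2$ of separable $C^*$-algebras. For finitely generated $K$-theory they are cohomology groups of an explicit three term complex. Neither vanishes in general, so the general universal multi-coefficient theorem left open by Eilers, Restorff and Ruiz is false.

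We determine the extensions $e_1$ for which the theorem holds against every $e_2$, and we prove it, with no finiteness assumption, for all pairs of graph algebras with one specified gauge invariant ideal. We also characterize the families of coefficients that make the theorem true in general. Each of them contains a wild classification problem.

As an application we compute the automorphism group, modulo approximately inner automorphisms, of every stable essential extension of Kirchberg algebras in the bootstrap category.
\end{abstract}
\maketitle

Once a class of $C^*$-algebras has been classified, one would like to describe the automorphisms of its members in the same $K$-theoretical terms. For a stable Kirchberg algebra $\A$ in the bootstrap category $\mathcal N$ this has been done: the quotient $\Aut(\A)/\CInn(\A)$ by the approximately inner automorphisms is the automorphism group of total $K$-theory. The algebraic input is the Universal Multi-Coefficient Theorem (UMCT) of Dadarlat and Loring \cite{DL}. It says that $\mathit{KK}$ maps onto the homomorphisms of total $K$-theory, with kernel a group of pure extensions, and it places no restriction on the $K$-groups.

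The first non-simple case is that of an extension of one Kirchberg algebra by another. R\o rdam \cite{Ror} classified the stable ones by their six term exact sequences. Kirchberg's theorem \cite{Kir}, of which Gabe \cite{Gab} has published a full proof, reduces their automorphisms to the ideal-related group $\kkE$, and Bonkat \cite{Bon} proved a Universal Coefficient Theorem (UCT) for this group. Eilers, Restorff and Ruiz showed that Bonkat's sequence need not split and that the six term sequence of total $K$-theory does not give a UMCT \cite{ERR1}. They then introduced ideal-related $K$-theory with coefficients, $\kE$, in \cite{ERR2}, and proved in \cite[Theorem~4.3]{ERR} that the natural map
$$\Gamma_{e_1,e_2}\colon\kkE(e_1,e_2)\longrightarrow\Hom_\Lambda(\kE(e_1),\kE(e_2))$$
is an isomorphism when both extensions are in the bootstrap category and have finitely generated $K$-theory, zero exponential map, and a quotient with free $K_1$-group. This is the strongest UMCT for $\kE$ known to us. They left open whether a UMCT holds for all extensions in the bootstrap category \cite[Remark~4.5]{ERR}, and whether the invariant can be amended so as to cover them.

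We answer both questions. To the six term sequences $G$ of $e_1$ and $H$ of the suspension of $e_2$ we attach a three term complex of $\Hom$-groups, with cohomology $\Def^q(G,H)$. When $G$ is finitely generated, our main theorem is the exact sequence
$$0\to\Def^1(G,H)\to\kkE(e_1,e_2)\to\Hom_\Lambda(\kE(e_1),\kE(e_2))\to\Def^2(G,H)\to0 .$$
For arbitrary $G$ the outer terms are replaced by inverse limits, and one obtains a necessary and sufficient condition for the UMCT for every pair of extensions. It follows that finite generation can be removed from the theorem of \cite{ERR}. It also follows that neither of its other two hypotheses can be deleted, and that $\Gamma_{e,e}$ need not be surjective. The counterexamples are built from the sequence $\Z/p\hookrightarrow\Z/p^2\twoheadrightarrow\Z/p$. The invariant can be amended by admitting more coefficients, but we show that a successful amendment must involve \emph{every} indecomposable finite six term exact sequence. By a theorem of Ringel and Schmidmeier \cite{RS}, these form a wild family.

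The argument uses relative homological algebra in the category of six term complexes. Its central observation is that the coefficients in $\kE$ test the purity of twelve short exact sequences of groups. Three ideas are borrowed. That a UMCT holds when all finitely generated objects are admitted as coefficients is an instance of Brown--Adams representability, see \cite{Nee} and \cite{DSS}. The lower bound for amendments rests on the Auslander--Reiten formula \cite{AR}. The treatment of approximate unitary equivalence by means of $\N\cup\{\infty\}$ follows Dadarlat \cite{Dad}. We consider one specified ideal only, and make no claim about larger ideal lattices.

Section~1 fixes notation and defines the invariants. Section~2 expresses the kernel and cokernel of $\Gamma$ as relative $\Ext$-groups, and Section~3 computes these groups. The main theorem, Theorem~\ref{thm:main}, appears in Section~4 together with the counterexamples and the range of validity of the UMCT. Section~5 characterizes the amendments. Section~6 deals with automorphisms. There we also remove the hypotheses of semiprojectivity and generation by projections from \cite[Theorem~6.6]{ERR}, as its authors expected would be possible.

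\section{Definition of the invariants}

All $C^*$-algebras are separable. A \textbf{bootstrap extension} is an extension $e\colon\A_0\hookrightarrow\A_1\twoheadrightarrow\A_2$ of nuclear $C^*$-algebras in $\mathcal N$. We write $\Sus$ for suspension, and $y\times x$ for the Kasparov product ``first $y$, then $x$''. The torsion subgroup of an abelian group $A$ is $\tor A$, and $A^\vee=\Hom(A,\Q/\Z)$. A subgroup $A$ of $B$ is \textbf{pure} if $A\cap nB=nA$ for all $n$, and then the sequence $A\hookrightarrow B\twoheadrightarrow B/A$ is called pure. Equivalently, every homomorphism from a direct sum of cyclic groups to $B/A$ lifts to $B$.

\begin{defin}
A \textbf{complex} $G$ consists of abelian groups $G_i$, $i\in\Z/6$, and homomorphisms $f\colon G_i\to G_{i+1}$ with $f^2=0$. It is called finite, finitely generated or countable if all $G_i$ are. We write $\Homsix$ and $\Ext^q_{\mathrm{six}}$ for morphisms and extensions in the abelian category of complexes. Put $Z_iG=\ker(f\colon G_i\to G_{i+1})$. An exact complex breaks into six short exact sequences
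$$s_i(G)\colon\qquad Z_iG\overset{\iota}{\hookrightarrow}G_i\overset{\pi}{\twoheadrightarrow}Z_{i+1}G .$$
For an extension $e$, the exact complex $\ksix(e)$ has $K_0(\A_i)$ in degree $i$ and $K_1(\A_i)$ in degree $i+3$, for $i=0,1,2$. We abbreviate $s_i(\ksix(e))$ to $s_i(e)$ and $Z_i\ksix(e)$ to $Z_i(e)$.
\end{defin}

Up to the signs of the maps, $\ksix(\Sus e)$ is $\ksix(e)$ shifted by three degrees.

\begin{defin}
Let $D_i(A)$ be the complex $A\xrightarrow{\mathrm{id}}A$ in degrees $i,i+1$. Let $E_i(n)$ be the complex $\Z\xrightarrow{n}\Z\to\Z/n$ in degrees $i-1,i,i+1$. The \textbf{elementary complexes} are $D_i(\Z)$, $D_i(\Z/n)$ and $E_i(n)$, for $n\geq2$.
\end{defin}

For every complex $G$ we have
\begin{gather*}
\Homsix(D_i(A),G)=\Hom(A,G_i),\qquad \Homsix(G,D_{i-1}(A))=\Hom(G_i,A),\\
\Homsix(E_i(n),G)=\{(a,b)\in G_{i-1}\times G_i: f(a)=nb\}.
\end{gather*}
In particular the $D_i(\Z)$ are projective generators, and $D_i(A)$ is injective for divisible $A$.

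\begin{lemma}\label{l:basic}
Let $G$ be an exact complex.
\begin{enumerate}
\item There is a resolution $P'\hookrightarrow P\twoheadrightarrow G$ by direct sums of copies of the $D_i(\Z)$, which are countable or finitely generated if $G$ is. Hence $\Ext^2_{\mathrm{six}}(G,-)=0$. If $G$ is finitely generated, then $\Homsix(G,-)$ and $\Extsix(G,-)$ commute with direct limits.
\item If $G$ and $H$ are finitely generated and exact, then $\Extsix(G,H)$ is finite.
\item If $G$ is countable, it is the direct limit of a sequence $(G^k)$ of finitely generated exact complexes.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a surjection $P\to G$. Its kernel $P'$ is an exact complex of free groups. So every $s_i(P')$ splits, and $P'\cong\bigoplus_iD_i(Z_{i+1}P')$.

(2) The group is finitely generated. Its rationalization is $\Extsix(G,H\otimes\Q)$, which vanishes because $H\otimes\Q$ is injective.

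(3) Exhaust $P'$ and $P$ by increasing finite subsums $P'^k$ and $P^k$ with $P'^k\subseteq P^k$, and let $G^k=P^k/P'^k$.
\end{proof}

We call a sequence as in (3) an \textbf{approximating sequence} for $G$, and denote its connecting maps by $\theta$. The following two published results are used throughout.

\begin{theor}[Bonkat \cite{Bon}; see also Meyer--Nest \cite{MN}]\label{t:uct}
For a bootstrap extension $d$ and any extension $e$ there is an exact sequence
$$\Extsix(\ksix(d),\ksix(\Sus e))\hookrightarrow\kkE(d,e)\twoheadrightarrow\Homsix(\ksix(d),\ksix(e)),$$
natural in both variables with respect to $\kkE$-classes.
\end{theor}

We regard the first term as a subgroup of $\kkE(d,e)$, its \textbf{$\Ext$-part}. For $\varepsilon$ in the $\Ext$-part, naturality gives $y\times\varepsilon=\ksix(y)^*\varepsilon$ and $\varepsilon\times x=\ksix(\Sus x)_*\varepsilon$.

\begin{theor}[R\o rdam {\cite[Proposition~5.4]{Ror}}]\label{t:range}
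Every countable exact complex is isomorphic to $\ksix(e)$ for an essential extension $e$ of stable Kirchberg algebras in $\mathcal N$.
\end{theor}

By Bott periodicity, every countable exact complex is then also of the form $\ksix(\Sus e')$ with $e'$ a bootstrap extension.

Recall the extensions used in \cite{ERR2,ERR}. Let $\mathbb I_n$ be the mapping cone of the unital map $\mathbb C\to\mathsf M_n$, and put
$$\mathfrak f_{1,0}\colon\mathbb C=\mathbb C\to0,\qquad\mathfrak f_{n,0}\colon\mathbb I_n=\mathbb I_n\to0,\qquad\mathfrak e_{n,0}\colon\Sus\mathsf M_n\hookrightarrow\mathbb I_n\twoheadrightarrow\mathbb C .$$
The extensions $\mathfrak f_{n,i}$ and $\mathfrak e_{n,i}$, $0\le i\le5$, arise by passing $i$ times to the mapping cone sequence. Each passage raises the degrees in $\ksix$ by one. Thus, for $n\geq2$,
\begin{equation}\label{eq:elem}
\ksix(\mathfrak f_{1,i})\cong D_i(\Z),\quad\ksix(\mathfrak f_{n,i})\cong D_{i+3}(\Z/n),\quad\ksix(\mathfrak e_{n,i})\cong E_{i+3}(n).
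\end{equation}

\begin{defin}
A \textbf{test family} is a countable set $\cD$ of bootstrap extensions with finitely generated $K$-theory which contains $\mathfrak f_{1,0},\dots,\mathfrak f_{1,5}$. Put
$$\kD(e)=\bigoplus_{d\in\cD}\kkE(d,e).$$
Let $\Hom_\cD(\kD(e_1),\kD(e_2))$ be the group of graded homomorphisms $\alpha$ with $\alpha(z\times y)=z\times\alpha(y)$ for all $z\in\kkE(d',d)$, $y\in\kkE(d,e_1)$ and $d,d'\in\cD$. Define $\Gamma^\cD_{e_1,e_2}(x)=(-)\times x$ for $x\in\kkE(e_1,e_2)$.

Let $\cC$ be the family of all $\mathfrak f_{n,i}$ and $\mathfrak e_{n,i}$. For $\cD=\cC$ we recover $\kE$, $\Hom_\Lambda$ and $\Gamma_{e_1,e_2}$ of \cite{ERR}. Let $\cF$ be a test family which realizes every finitely generated exact complex.
\end{defin}

\begin{assumption}\label{ass}
Unless otherwise stated, $e_1$ is a bootstrap extension, $e_2$ is any extension, and
$$G=\ksix(e_1),\qquad H=\ksix(\Sus e_2).$$
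\end{assumption}

\begin{defin}
Let $\Pextsix(G,H)$ be the group of those $\varepsilon\in\Extsix(G,H)$ for which $g^*\varepsilon=0$ whenever $g\colon W\to G$ is a morphism from a finitely generated exact complex. The pair $(e_1,e_2)$ \textbf{satisfies the UMCT for $\cD$} if $\Gamma^\cD_{e_1,e_2}$ is surjective with kernel $\Pextsix(G,H)$. When no family is mentioned, $\cC$ is meant.
\end{defin}

This is the analogue of the sequence in \cite{DL}. The group $\Pextsix(G,H)$ lies in the kernel of every $\Gamma^\cD$. It is zero if $G$ is finitely generated, and in that case the UMCT says that $\Gamma^\cD_{e_1,e_2}$ is an isomorphism.

\section{Projective resolutions relative to a test family}

Fix a test family $\cD$. In this section we identify the kernel and cokernel of $\Gamma^\cD$ with derived functors.

\begin{defin}
A sequence of complexes is \textbf{$\cD$-exact} if applying the functor $\Homsix(\ksix(d),-)$ to it gives an exact sequence for every $d\in\cD$. A \textbf{$\cD$-resolution} of an exact complex $G$ is a $\cD$-exact sequence
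$$\cdots\to W_1\to W_0\to G\to0$$
in which every $W_q$ is a direct sum of complexes $\ksix(d)$, $d\in\cD$. We let $\Ext^q_\cD(G,H)$ be the $q$th cohomology group of $\Homsix(W_\bullet,H)$.
\end{defin}

Resolutions are constructed by summing over all morphisms $\ksix(d)\to G$ and iterating. They can be taken countable if $G$ is. Since $\cD$ contains the $\mathfrak f_{1,i}$, they are exact, and their syzygies are exact complexes. The usual comparison and horseshoe arguments apply, see \cite[Chapter~8]{EJ}. So $\Ext^q_\cD$ is a functor, it turns direct sums in the first variable into products, and $\cD$-exact short sequences give long exact sequences. With $\Omega=\ker(W_0\to G)$ we have $\Ext^2_\cD(G,H)=\Ext^1_\cD(\Omega,H)$ and
\begin{equation}\label{eq:ext1}
\begin{aligned}
\Ext^1_\cD(G,H)&=\ker\bigl(\Extsix(G,H)\to\Extsix(W_0,H)\bigr)\\
&=\{\varepsilon: g^*\varepsilon=0\text{ for all }g\colon\ksix(d)\to G,\ d\in\cD\}.
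\end{aligned}
\end{equation}

Restricting $\alpha\in\Hom_\cD(\kD(e_1),\kD(e_2))$ to the groups $\kkE(\mathfrak f_{1,i},e_1)=G_i$ gives a morphism $\ksix(e_1)\to\ksix(e_2)$. Let $J_\cD$ be the group of those $\alpha$ for which this morphism is zero.

\begin{lemma}\label{l:nat}
Every $\alpha\in J_\cD$ maps $\kkE(d,e_1)$ into the $\Ext$-part of $\kkE(d,e_2)$ and annihilates the $\Ext$-part of $\kkE(d,e_1)$. In this way $J_\cD$ is identified with the group of families of homomorphisms
$$\alpha\colon\Homsix(\ksix(d),G)\to\Extsix(\ksix(d),H),\qquad d\in\cD,$$
such that $\alpha(gh)=h^*\alpha(g)$ for all $h\colon\ksix(d')\to\ksix(d)$. For $\varepsilon\in\Extsix(G,H)$, the element $\Gamma^\cD(\varepsilon)$ is the family $g\mapsto g^*\varepsilon$.
\end{lemma}

\begin{proof}
Let $y\in\kkE(d,e_1)$. For every $z\in\kkE(\mathfrak f_{1,i},d)$ we have $z\times\alpha(y)=\alpha(z\times y)=0$. Thus $\alpha(y)$ is zero on $K$-theory, which is the first assertion.

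Suppose now that $y$ lies in the $\Ext$-part. Choose a finitely generated resolution $P'\hookrightarrow P\twoheadrightarrow\ksix(d)$ as in Lemma~\ref{l:basic}, with class $\varepsilon_0$. Then $y=g_*\varepsilon_0$ for some $g\colon P'\to\ksix(\Sus e_1)$. There is a finite direct sum $\mathfrak p$ of extensions $\mathfrak f_{1,i}$ with $\ksix(\Sus\mathfrak p)\cong P'$, and $g=\ksix(\Sus z)$ for some $z\in\kkE(\mathfrak p,e_1)$. Regarding $\varepsilon_0$ as an element of $\kkE(d,\mathfrak p)$, we get $y=\varepsilon_0\times z$. Hence $y$ is a finite sum of products $y_j\times z_j$ with $z_j\in\kkE(\mathfrak f_{1,i_j},e_1)$, and $\alpha(y)=\sum_jy_j\times\alpha(z_j)=0$.

The remaining statements follow from Theorem~\ref{t:uct}, since every $h$ lifts to $\kkE(d',d)$.
\end{proof}

\begin{propo}\label{p:four}
There is an exact sequence
$$\Ext^1_\cD(G,H)\hookrightarrow\kkE(e_1,e_2)\xrightarrow{\Gamma^\cD}\Hom_\cD(\kD(e_1),\kD(e_2))\twoheadrightarrow\Ext^2_\cD(G,H).$$
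\end{propo}

\begin{proof}
Both middle groups map onto $\Homsix(\ksix(e_1),\ksix(e_2))$. By the snake lemma, $\Gamma^\cD$ has the same kernel and cokernel as its restriction $\Extsix(G,H)\to J_\cD$. The kernel is $\Ext^1_\cD(G,H)$ by \eqref{eq:ext1}.

Let $W_\bullet\to G$ be a $\cD$-resolution with first syzygy $\Omega$. Consider the full subcategory of the complexes $\ksix(d)$. On it, the functor $\Homsix(-,G)$ is the cokernel of $\Homsix(-,W_1)\to\Homsix(-,W_0)$, and these two functors are direct sums of representable ones. Lemma~\ref{l:nat} and the Yoneda lemma give
$$J_\cD=\ker\bigl(\Extsix(W_0,H)\to\Extsix(W_1,H)\bigr).$$
By Lemma~\ref{l:basic}, the sequence
$$\Extsix(G,H)\to\Extsix(W_0,H)\to\Extsix(\Omega,H)\to0$$
is exact. In it, $J_\cD$ is the preimage of $\ker(\Extsix(\Omega,H)\to\Extsix(W_1,H))$. By \eqref{eq:ext1} this kernel is $\Ext^1_\cD(\Omega,H)=\Ext^2_\cD(G,H)$, so it is the cokernel we seek.
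\end{proof}

Let $(G^k)$ be an approximating sequence for $G$. The telescope
\begin{equation}\label{eq:tel}
\textstyle\bigoplus_kG^k\overset{1-\theta}{\hookrightarrow}\bigoplus_kG^k\twoheadrightarrow G
\end{equation}
is $\cD$-exact by Lemma~\ref{l:basic}(1). Every morphism from a finitely generated exact complex to $G$ factors through some $G^k$. Therefore
\begin{equation}\label{eq:pext}
\textstyle\Pextsix(G,H)=\ker\bigl(\Extsix(G,H)\to\prod_k\Extsix(G^k,H)\bigr).
\end{equation}
The long exact sequence of \eqref{eq:tel}, together with \eqref{eq:pext}, gives the following.

\begin{lemma}\label{l:milnor}
There are exact sequences
\begin{gather*}
\Pextsix(G,H)\hookrightarrow\Ext^1_\cD(G,H)\twoheadrightarrow\varprojlim\Ext^1_\cD(G^k,H),\\
\limone\Ext^1_\cD(G^k,H)\hookrightarrow\Ext^2_\cD(G,H)\twoheadrightarrow\varprojlim\Ext^2_\cD(G^k,H).
\end{gather*}
\end{lemma}

\section{Exactness of a complex}

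In this section $G$ and $H$ are arbitrary exact complexes. We compute $\Ext^q_\cC(G,H)$ for finitely generated $G$, and give conditions under which it vanishes.

\begin{defin}\label{d:def}
Let $C^\bullet(G,H)$ be the cochain complex with terms
\begin{align*}
C^0&=\textstyle\prod_i\Hom(G_i,H_i)\times\Hom(Z_iG,Z_iH),\\
C^1&=\textstyle\prod_i\Hom(Z_iG,H_i)\times\Hom(G_i,Z_{i+1}H),\\
C^2&=\textstyle\prod_i\Hom(Z_iG,Z_{i+1}H),
\end{align*}
where $i$ runs over $\Z/6$, and with differentials
$$\delta(w,\varphi)_i=(w_i\iota-\iota\varphi_i,\ \pi w_i-\varphi_{i+1}\pi),\qquad\delta(u,v)_i=\pi u_i-v_i\iota .$$
Its cohomology in degree $0$ is $\Homsix(G,H)$. Its cohomology groups in degrees $1$ and $2$ are the \textbf{defect groups} $\Def^1(G,H)$ and $\Def^2(G,H)$.
\end{defin}

Thus $\Def^2(G,H)$ consists of the homomorphisms $Z_iG\to Z_{i+1}H$, modulo those which extend to $G_i$ and those which lift to $H_i$.

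\begin{defin}
A short exact sequence $A\overset\iota\hookrightarrow B\overset\pi\twoheadrightarrow C$ of abelian groups is \textbf{weakly pure} if $\tor A$ is pure in $B$ and $\pi(\tor B)$ is pure in $C$.
\end{defin}

Pure sequences are weakly pure, and so are all sequences with $B$ torsion free. The property passes to direct sums. A sequence of finite groups is weakly pure only if it splits.

\begin{lemma}\label{l:decomp}
Let $A\hookrightarrow B\twoheadrightarrow C$ be weakly pure, and let $A'\hookrightarrow B'\overset{\pi'}\twoheadrightarrow C'$ be an exact sequence of finitely generated groups. Every homomorphism $\theta\colon B'\to B$ with $\theta(A')\subseteq A$ can be written as
$$\theta=\iota h+\sigma\pi'+\beta,$$
where $h\colon B'\to A$, $\sigma\colon C'\to B$, and $\beta\colon B'\to B$ vanishes on $\tor B'$.
\end{lemma}

\begin{proof}
Put $T=\pi(\tor B)$ and $T'=\pi'(\tor B')$. The map $\gamma\colon C'\to C$ induced by $\theta$ takes $T'$ into $T$. Since $T$ is pure in $C$, the induced map $C'/T'\to C/T$ lifts to $C$. Subtracting this lift from $\gamma$, we obtain $\gamma'\colon C'\to T$ which agrees with $\gamma$ on $T'$. The sequence $\tor A\hookrightarrow\tor B\twoheadrightarrow T$ is pure, so $\gamma'$ lifts to $\sigma\colon C'\to\tor B$. Now $\theta-\sigma\pi'$ maps $\tor B'$ into $A$. As $\tor B'$ is a direct summand of $B'$, this restriction extends to some $h\colon B'\to A$.
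\end{proof}

\begin{propo}\label{p:vanish}
Let $(G^k)$ be an approximating sequence for $G$. Suppose that for each $i$ one of the following holds:
\begin{itemize}
\item[(a)] $s_i(G)$ is weakly pure;
\item[(b)] $s_i(H)$ is pure, and either $s_{i-1}(H)$ is pure or $Z_iG$ is torsion free.
\end{itemize}
Then for every $k$ there is $l\geq k$ such that $\Def^q(G^l,H)\to\Def^q(G^k,H)$ is zero for $q=1,2$. In particular, $\Def^1(G,H)=\Def^2(G,H)=0$ if $G$ is finitely generated.
\end{propo}

\begin{proof}
If (a) holds at $i$, apply Lemma~\ref{l:decomp} to $G^k_i\to G_i$. The groups $G_i^k$, $Z_{i+1}G^k$ and $G^k_i/\tor G^k_i$ are finitely presented, so the decomposition already exists at a finite stage. Passing to a subsequence, we may therefore assume that every connecting map $\theta\colon G^k\to G^{k+1}$ has the form
$$\theta_i=\iota h+\sigma\pi+\beta,\qquad h\colon G^k_i\to Z_iG^{k+1},\quad\sigma\colon Z_{i+1}G^k\to G^{k+1}_i,$$
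with $\beta(\tor G_i^k)=0$. Then $\beta$ restricts to a map $\beta_0\colon Z_iG^k\to Z_iG^{k+1}$, and $\theta=h\iota+\beta_0$ on $Z_iG^k$. Both $\beta$ and $\beta_0$ factor through free groups. Likewise, if $Z_iG$ is torsion free, we may assume that $\theta\colon Z_iG^k\to Z_iG^{k+1}$ kills the torsion subgroup, and hence factors through a free group.

At any stage $k$, a homomorphism $\varphi\colon Z_iG^k\to Z_iH$ gives two $1$-cocycles: $(\iota\varphi,0)$ in component $i$, and $(0,\varphi\pi)$ in component $i-1$. Their sum is $-\delta(0,\varphi)$. Call their cohomology classes \emph{special}. These two classes vanish if $\varphi$ extends to $\tilde\varphi\colon G^k_i\to Z_iH$, because then the first cocycle is $\delta(\iota\tilde\varphi,0)$. They also vanish if $\varphi$ lifts to $\tilde\varphi\colon Z_iG^k\to H_{i-1}$, because then the second is $\delta(\tilde\varphi\pi,0)$.

\medskip
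\emph{Claim 1:} $\theta^*$ annihilates special classes.

Let $\varphi\colon Z_iG^{k+1}\to Z_iH$. In case (a), $\varphi\theta=\varphi h\iota+\varphi\beta_0$. The first term extends to $G^k_i$ and the second lifts to $H_{i-1}$. In case (b), $\varphi\theta$ lifts to $H_{i-1}$, either by purity of $s_{i-1}(H)$ or because it factors through a free group.

\medskip
\emph{Claim 2:} $\theta^*$ maps $\Def^1(G^{k+1},H)$ into the span of the special classes.

A $1$-cocycle is the sum of its components, each of which is a cocycle. So consider a cocycle $(u,v)$ in component $i$, that is, $\pi u=v\iota$. If $v=\pi w$, then $(u,v)-\delta(w,0)=(u-w\iota,0)$ and $\pi(u-w\iota)=0$. Hence the class is special whenever $v$ lifts to $H_i$. This settles case (b). In case (a),
$$\theta^*(u,v)=(uh\iota,\pi uh)+(0,v\sigma\pi)+(u\beta_0,v\beta).$$
The first term is $\delta(uh,0)$ and the second is special. The third is a cocycle, and it is special because $v\beta$ lifts to $H_i$.

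\medskip
\emph{Claim 3:} $\theta^*$ annihilates $\Def^2(G^{k+1},H)$.

Let $c\colon Z_iG^{k+1}\to Z_{i+1}H$. In case (b), $c$ lifts to $H_i$. In case (a), $c\theta=ch\iota+c\beta_0$, where the first term extends to $G^k_i$ and the second lifts to $H_i$.

\medskip
Two steps in the subsequence therefore suffice. For the last assertion, take the constant sequence.
\end{proof}

\begin{theor}\label{t:ident}
If $G$ is finitely generated, then $\Ext^q_\cC(G,H)\cong\Def^q(G,H)$ for $q=1,2$, naturally in $G$.
\end{theor}

\begin{proof}
Let $W_\bullet\to G$ be a $\cC$-resolution. By \eqref{eq:elem}, each $W_q$ is a direct sum of elementary complexes. For an elementary complex, every $s_i$ splits or has torsion free middle term. Since $C^\bullet(-,H)$ turns sums into products, Proposition~\ref{p:vanish} shows that the cohomology of $C^\bullet(W_q,H)$ is $\Homsix(W_q,H)$, concentrated in degree $0$.

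We claim that the twelve augmented complexes of groups
$$(W_\bullet)_i\to G_i\to0,\qquad Z_iW_\bullet\to Z_iG\to0$$
are split exact. Let $\Omega'\hookrightarrow W\twoheadrightarrow\Omega$ be one step of the resolution, where $\Omega$ is $G$ or a syzygy. Morphisms from $D_i(\Z)$ and $D_i(\Z/n)$ to $\Omega$ lift to $W$, so $W_i\to\Omega_i$ is surjective with pure kernel. The map $Z_{i+1}W\to Z_{i+1}\Omega$ is surjective too, with kernel $Z_{i+1}\Omega'$. Suppose that $z\in Z_{i+1}\Omega$ and $nz=0$. Choose $b\in\Omega_i$ with $\pi(b)=z$. By exactness, $nb=f(a)$ for some $a\in\Omega_{i-1}$. The morphism $E_i(n)\to\Omega$ given by $(a,b)$ lifts to a morphism into $W$, given by $(a',b')$. Then $\pi(b')$ is a lift of $z$ with $n\pi(b')=0$. So this kernel is pure as well.

Now $W_i$ and $Z_iW$ are direct sums of cyclic groups, and so are $G_i$ and $Z_iG$. A pure sequence splits when its quotient is a direct summand of a direct sum of cyclic groups. The claim follows by induction along the resolution.

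By the claim, the cohomology of $C^p(W_\bullet,H)$ is $C^p(G,H)$, concentrated in degree $0$. The total complex of $C^\bullet(W_\bullet,H)$ is therefore quasi-isomorphic to both $\Homsix(W_\bullet,H)$ and $C^\bullet(G,H)$. Naturality follows by lifting a morphism to resolutions.
\end{proof}

\section{Isomorphism theorem}

We return to Assumption~\ref{ass} and to the invariant $\kE$.

\begin{theor}\label{thm:main}
Let $e_1$ be a bootstrap extension and $e_2$ any extension. Put $G=\ksix(e_1)$ and $H=\ksix(\Sus e_2)$.
\begin{enumerate}
\item If $G$ is finitely generated, there is an exact sequence
$$\Def^1(G,H)\hookrightarrow\kkE(e_1,e_2)\xrightarrow{\Gamma}\Hom_\Lambda(\kE(e_1),\kE(e_2))\twoheadrightarrow\Def^2(G,H).$$
\item In general, for any approximating sequence $(G^k)$ for $G$, there are exact sequences
\begin{gather*}
\Pextsix(G,H)\hookrightarrow\ker\Gamma_{e_1,e_2}\twoheadrightarrow\varprojlim\Def^1(G^k,H),\\
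\limone\Def^1(G^k,H)\hookrightarrow\coker\Gamma_{e_1,e_2}\twoheadrightarrow\varprojlim\Def^2(G^k,H).
\end{gather*}
The pair $(e_1,e_2)$ satisfies the UMCT if and only if the three limit groups vanish.
\end{enumerate}
\end{theor}

\begin{proof}
Combine Proposition~\ref{p:four} and Lemma~\ref{l:milnor}, for $\cD=\cC$, with Theorem~\ref{t:ident}.
\end{proof}

\begin{corol}\label{c:crit}
The pair $(e_1,e_2)$ satisfies the UMCT if for each $i$ one of the following holds:
\begin{itemize}
\item[(a)] $s_i(e_1)$ is weakly pure;
\item[(b)] $s_{i+3}(e_2)$ is pure, and either $s_{i+2}(e_2)$ is pure or $Z_i(e_1)$ is torsion free.
\end{itemize}
\end{corol}

\begin{proof}
Up to signs, $s_i(H)$ is $s_{i+3}(e_2)$. By Proposition~\ref{p:vanish}, the inverse systems in Theorem~\ref{thm:main}(2) are pro-zero. So their $\varprojlim$ and $\limone$ vanish.
\end{proof}

The next corollary contains \cite[Theorem~4.3]{ERR} and needs no finiteness assumption.

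\begin{corol}\label{c:graph}
Suppose that in both $e_1$ and $e_2$ the exponential map is zero and the kernel of the index map is torsion free. Then there is an exact sequence
$$\Pextsix(G,H)\hookrightarrow\kkE(e_1,e_2)\twoheadrightarrow\Hom_\Lambda(\kE(e_1),\kE(e_2)).$$
\end{corol}

\begin{proof}
For both extensions $Z_3=0$ and $Z_5$ is torsion free. Hence $s_2$, $s_3$ and $s_4$ are pure. Condition (a) of Corollary~\ref{c:crit} holds for $i=2,3,4$. Condition (b) holds for $i=0,1$ by purity alone, and for $i=5$ because $s_2(e_2)$ is pure and $Z_5(e_1)$ is torsion free.
\end{proof}

\begin{remar}\label{r:graph}
Corollary~\ref{c:graph} applies to the $C^*$-algebras of all countable graphs, with any specified gauge invariant ideal. For these the exponential map is zero and the $K_1$-groups are free \cite{CET}.
\end{remar}

We now show that the UMCT fails in general. Fix a prime $p$, and let $V_i$ be the exact complex $\Z/p\to\Z/p^2\to\Z/p$ in degrees $i-1,i,i+1$. All complexes below are realized by extensions of Kirchberg algebras, by Theorem~\ref{t:range}.

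\begin{theor}\label{t:counter}
Suppose that $\ksix(e_1)\cong V_i$ and $\ksix(e_2)\cong V_j$. If $j=i+2$, then $\Gamma_{e_1,e_2}$ is surjective with kernel $\Z/p$. If $j=i+3$, it is injective with cokernel $\Z/p$. For the other four values of $j$ it is an isomorphism.

Consequently, for a bootstrap extension $e\colon\A_0\hookrightarrow\A_1\twoheadrightarrow\A_2$:
\begin{enumerate}
\item if $\ksix(e)\cong V_1\oplus V_5$, then the exponential map is zero and $\ker\Gamma_{e,e}\cong\Z/p$;
\item if $\ksix(e)\cong V_1\oplus V_3$, then $K_1(\A_2)=0$ and $\ker\Gamma_{e,e}\cong\Z/p$;
\item if $\ksix(e)\cong V_1\oplus V_4$, then both boundary maps are zero and $\coker\Gamma_{e,e}\cong(\Z/p)^2$.
\end{enumerate}
\end{theor}

\begin{proof}
The only non-split sequence of $V_i$ is $s_i$, so Corollary~\ref{c:crit} handles $j\neq i+2,i+3$. The only non-zero cycle groups of $V_i$ are $Z_i\cong Z_{i+1}\cong\Z/p$. We shall use that every map $\Z/p\to\Z/p^2$ is killed by $\pi$, and that every map $\Z/p^2\to\Z/p$ vanishes on the subgroup of order $p$.

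Let $j=i+2$, so that $H\cong V_{i-1}$. Then $C^2=0$ and
$$C^1=\Hom(Z_iG,H_i)\times\Hom(G_{i-1},Z_iH)\cong(\Z/p)^2 .$$
The non-zero components of $C^0$ are those of $w_{i-1}\colon\Z/p\to\Z/p^2$, $w_i\colon\Z/p^2\to\Z/p$ and $\varphi_i\colon\Z/p\to\Z/p$. The first two are killed by $\delta$, and the third is mapped onto a subgroup of order $p$. Hence $\Def^1\cong\Z/p$ and $\Def^2=0$.

Let $j=i+3$, so that $H\cong V_i$. Then $C^2=\Hom(Z_iG,Z_{i+1}H)\cong\Z/p$, and $\delta\colon C^1\to C^2$ is zero. Hence $\Def^2\cong\Z/p$. Moreover $|C^0|=p^6$, $|C^1|=p^4$, and $\Homsix(V_i,V_i)\cong\Z/p^2$. So $\delta\colon C^0\to C^1$ is surjective and $\Def^1=0$.

Statements (1)--(3) follow because the defect groups are additive in both variables.
\end{proof}

By (1) and (2), neither hypothesis of Corollary~\ref{c:graph} can be deleted, even for finite $K$-groups. By (3), no other choice of kernel term can rescue the UMCT for $\kE$. The next theorem describes when one extension alone guarantees it.

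\begin{theor}\label{t:one}
\leavevmode
\begin{enumerate}
\item A bootstrap extension $e_1$ satisfies the UMCT with every $e_2$ if and only if all six sequences $s_i(e_1)$ are weakly pure. If the $K$-groups of $e_1$ are finite, this means that all $s_i(e_1)$ split.
\item An extension $e_2$ with finitely generated $K$-theory satisfies the UMCT with every bootstrap extension $e_1$ if and only if all six sequences $s_i(e_2)$ split.
\end{enumerate}
\end{theor}

\begin{proof}
Both conditions are sufficient by Corollary~\ref{c:crit}.

(1) Let $\Omega\hookrightarrow W\twoheadrightarrow G$ be the first step of a countable $\cC$-resolution, and choose $e_2$ with $H\cong\Omega$. The class of this extension of complexes lies in $\Ext^1_\cC(G,H)=\ker\Gamma_{e_1,e_2}$, which by assumption is $\Pextsix(G,H)$. Hence, for an approximating sequence $(G^k)$, each map $G^k\to G$ lifts to $W$. Every $s_i(W)$ is weakly pure.

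Suppose that $a\in\tor Z_iG$ and $a=nb$ with $b\in G_i$. These relations, including the finite order of $a$, hold for preimages in some $G^k$, and hence for preimages in $W$. There the preimage of $a$ is $n$ times a torsion element of $Z_iW$. Mapping back to $G$ gives $a\in n\tor Z_iG$. The same argument, applied to a relation $\pi(b)=nc$ with $b\in\tor G_i$ and $c\in Z_{i+1}G$, gives $\pi(b)\in n\pi(\tor G_i)$. So $s_i(G)$ is weakly pure.

(2) Suppose that $s_i(H)$ does not split. Then it is not pure, so there are $n$ and $z\in Z_{i+1}H$ with $nz=0$ such that $z$ has no lift to $H_i$ killed by $n$. Let $m=|\tor Z_{i+1}H|$, and choose $e_1$ so that $G$ is $\Z/n\to\Z/nm\to\Z/m$ in degrees $i-1,i,i+1$. Every homomorphism $G_i\to Z_{i+1}H$ vanishes on $Z_iG=mG_i$. The homomorphism $Z_iG\to Z_{i+1}H$ sending a generator to $z$ does not lift to $H_i$. Hence $\Def^2(G,H)\neq0$.
\end{proof}

\section{Enlarged invariants}

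We determine the test families for which the UMCT always holds. The first lemma is the Auslander--Reiten formula \cite{AR} in our setting.

\begin{lemma}\label{l:AR}
For every finite exact complex $G$ there is a finite exact complex $\tau G$ with
$$\Extsix(W,\tau G)\cong\Homsix(G,W)^\vee,$$
naturally in the complex $W$.
\end{lemma}

\begin{proof}
For a finite sum $P$ of complexes $D_i(\Z)$, let $\nu P$ represent the functor $W\mapsto\Homsix(P,W)^\vee$. Since $\nu D_i(\Z)=D_{i-1}(\Q/\Z)$, the complex $\nu P$ is exact and injective. Let $P'\hookrightarrow P\twoheadrightarrow G$ be a finitely generated resolution. In degree $j$, the induced map $\nu P'\to\nu P$ is dual to
$$\Homsix(P,D_j(\Z))\to\Homsix(P',D_j(\Z)).$$
This map is injective because $G$ is finite, and its cokernel $\Extsix(G,D_j(\Z))$ is finite. So $\nu P'\to\nu P$ is surjective, with a finite exact kernel $\tau G$. Using this injective resolution of $\tau G$, we find
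$$\Extsix(W,\tau G)=\coker\bigl(\Homsix(P',W)^\vee\to\Homsix(P,W)^\vee\bigr),$$
and the right hand side is $\Homsix(G,W)^\vee$.
\end{proof}

\begin{theor}\label{t:amendfg}
For a test family $\cD$ the following are equivalent.
\begin{enumerate}
\item $\Gamma^\cD_{e_1,e_2}$ is an isomorphism for all bootstrap extensions $e_1,e_2$ with finitely generated $K$-theory.
\item $\Gamma^\cD_{e_1,e_2}$ is injective for all bootstrap extensions $e_1,e_2$ with finite $K$-groups.
\item Every indecomposable finite exact complex is a direct summand of $\ksix(d)$ for some $d\in\cD$.
\end{enumerate}
\end{theor}

\begin{proof}
Clearly (1) implies (2).

Suppose that an indecomposable finite exact complex $G$ violates (3). The finite ring $\End(G)$ is local, and every composite $G\xrightarrow{h}\ksix(d)\xrightarrow{g}G$ lies in its maximal ideal. Choose a non-zero $\chi\in\End(G)^\vee$ vanishing on that ideal. By Lemma~\ref{l:AR}, $\chi$ corresponds to a non-zero $\varepsilon\in\Extsix(G,\tau G)$, and $g^*\varepsilon$ corresponds to the character $h\mapsto\chi(gh)$, which is zero. So $\Ext^1_\cD(G,\tau G)\neq0$. By Theorem~\ref{t:range} and Proposition~\ref{p:four}, (2) fails.

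Assume (3), and let $e_1,e_2$ be as in (1). Let $\varepsilon\in\ker\Gamma^\cD=\Ext^1_\cD(G,H)$. By (3) and \eqref{eq:ext1}, $g^*\varepsilon=0$ for every morphism $g$ from a finite exact complex to $G$. For $m\geq2$, the extension $\mathbb I_m\otimes e_1$ is the mapping cone of the diagonal map $e_1\to\mathsf M_m\otimes e_1$. Its $K$-groups are finite, and we have the Puppe sequence
$$\kkE(e_1,e_2)\xrightarrow{m}\kkE(e_1,e_2)\to\kkE(\mathbb I_m\otimes e_1,e_2).$$
The second map kills $\varepsilon$. Thus $\varepsilon$ is divisible by every $m$ in the finitely generated group $\kkE(e_1,e_2)$, and $\varepsilon=0$. We have shown that
\begin{equation}\label{eq:inj}
\Ext^1_\cD(L,H)=0\quad\text{for every finitely generated exact complex }L.
\end{equation}

For surjectivity, let $\alpha\in J_\cD$, viewed as in Lemma~\ref{l:nat}. It extends additively to morphisms $g\colon W\to G$ where $W$ is a finite sum of complexes $\ksix(d)$. Put
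$$Y_g=\{\varepsilon\in\Extsix(G,H):g^*\varepsilon=\alpha(g)\}.$$
Suppose that $g$ is surjective, with kernel $L$. Then $L$ is finitely generated and exact. For every $h\colon\ksix(d)\to L$ we have $h^*(\alpha(g)|_L)=\alpha(gh)=0$. So $\alpha(g)|_L=0$ by \eqref{eq:ext1} and \eqref{eq:inj}. The sequence $\Extsix(G,H)\to\Extsix(W,H)\to\Extsix(L,H)$ is exact, whence $Y_g\neq\emptyset$.

Any finite intersection of sets $Y_{g'}$ contains such a $Y_g$: take the sum of the given morphisms and of a surjection from a finitely generated projective complex. Since $\Extsix(G,H)$ is finite, some $\varepsilon$ lies in every $Y_{g'}$. Then $\Gamma^\cD(\varepsilon)=\alpha$, and (1) follows.
\end{proof}

\begin{theor}\label{t:amend}
All pairs $(e_1,e_2)$ as in Assumption~\ref{ass} satisfy the UMCT for $\cD$ if and only if every finitely generated exact complex is a direct summand of a finite sum of complexes $\ksix(d)$, $d\in\cD$. In particular, the UMCT for $\cF$ always holds.
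\end{theor}

\begin{proof}
Under this condition $\Ext^q_\cD(G^k,H)=0$ for $q\geq1$ and any approximating sequence. The UMCT then follows from Proposition~\ref{p:four} and Lemma~\ref{l:milnor}.

Conversely, let $G$ be finitely generated and exact, and let $\Omega\hookrightarrow W\twoheadrightarrow G$ begin a countable $\cD$-resolution. Realize $G$ and $H=\Omega$ by extensions. The UMCT gives $\Ext^1_\cD(G,\Omega)=0$, so the sequence splits. The image of a splitting lies in a finite subsum of $W$.
\end{proof}

\begin{remar}
A subgroup $A$ of a finite abelian group $B$ gives an exact complex $A\to B\to B/A$. This complex is indecomposable if the pair $A\subseteq B$ is. Ringel and Schmidmeier \cite[Theorem~2]{RS} proved that the category of such pairs with $p^7B=0$ is controlled wild over $\Z/p$. In particular it has infinitely many indecomposable objects. By Theorem~\ref{t:amendfg}, all of them occur as summands in any test family that works for finite $K$-groups. So the $K$-groups in such a family cannot have a bounded number of generators. For a single $C^*$-algebra, by contrast, cyclic coefficients suffice \cite{DL}.
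\end{remar}

\section{Automorphisms of extensions of Kirchberg algebras}

We apply the preceding results to automorphism groups. Unitaries implementing approximate or asymptotic unitary equivalence are taken from multiplier algebras. Let $Y=\N\cup\{\infty\}$ be the one point compactification of $\N$.

\subsection{Approximate unitary equivalence}

The following is \cite[Theorem~6.6]{ERR} without its two extra hypotheses.

\begin{theor}\label{t:aue}
Let $\phi,\psi\colon e_1\to e_2$ be homomorphisms between arbitrary extensions, and suppose that their middle components $\phi_1,\psi_1$ are approximately unitarily equivalent. Then $\kD(\phi)=\kD(\psi)$ for every test family $\cD$. In particular $\kE(\phi)=\kE(\psi)$.
\end{theor}

\begin{proof}
Choose unitaries $u_n$ with $u_n^*\psi_1(a)u_n\to\phi_1(a)$ for all $a$. Define $\Phi\colon e_1\to C(Y)\otimes e_2$ by $\Phi(a)(n)=u_n^*\psi_1(a)u_n$ and $\Phi(a)(\infty)=\phi_1(a)$. The extension $C(Y)\otimes e_2$ is the inductive limit, over $m$, of the subextensions of functions that are constant on $\{m,m+1,\dots,\infty\}$.

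For $d\in\cD$, the functor $\kkE(d,-)$ commutes with inductive limits, by Theorem~\ref{t:uct}, Lemma~\ref{l:basic}(1) and the five lemma. So for $y\in\kkE(d,e_1)$ the class $y\times[\Phi]$ comes from some stage $m$, and its evaluations at $m$ and at $\infty$ agree. Conjugation by $u_m$ does not change the $\kkE$-class of $\psi$. Hence $y\times[\psi]=y\times[\phi]$.
\end{proof}

\subsection{The automorphism group}

\begin{assumption}\label{ass:A}
Let $\A$ be a nuclear, stable, $\mathcal O_\infty$-stable $C^*$-algebra with exactly one non-trivial ideal $\A_0$, such that $e\colon\A_0\hookrightarrow\A\twoheadrightarrow\A/\A_0$ is a bootstrap extension. Put $G=\ksix(e)$ and $H=\ksix(\Sus e)$.
\end{assumption}

Every countable exact complex occurs as such a $G$: tensor the extension in Theorem~\ref{t:range} with $\mathcal O_\infty\otimes\mathbb K$. For a compact metrizable space $T$, call a $*$-homomorphism $\Phi\colon\A\to C(T)\otimes\A$ \textbf{ideal-full} if $\Phi(a)$ generates the ideal $C(T)\otimes I$ whenever $a$ generates the ideal $I$. We need the following special case of Kirchberg's classification. In the terminology of \cite{Gab}, it applies because $C(T)\otimes\A$ is $\mathcal O_\infty$-stable, upper semicontinuous and $X$-compact over $X=\operatorname{Prim}\A$.

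\begin{theor}[Kirchberg \cite{Kir}; Gabe {\cite[Theorems E, F and G]{Gab}}]\label{t:KG}
\leavevmode
\begin{enumerate}
\item Every element of $\kkE(e,C(T)\otimes e)$ is the class of an ideal-full $*$-homomorphism.
\item Two ideal-full endomorphisms of $\A$ have the same class in $\kkE(e,e)$ if and only if they are asymptotically unitarily equivalent.
\item Every invertible element of $\kkE(e,e)$ is the class of an automorphism.
\end{enumerate}
\end{theor}

\begin{theor}\label{t:aut}
If $(e,e)$ satisfies the UMCT for $\cD$, then the natural map
$$\Aut(\A)/\CInn(\A)\longrightarrow\Aut_\cD(\kD(e))$$
is an isomorphism. This always holds for $\cD=\cF$. It holds for $\kE$ if the exponential map is zero and the kernel of the index map is torsion free.
\end{theor}

\begin{proof}
The map is well defined by Theorem~\ref{t:aue}. The ring $\kkE(e,e)$ maps onto the endomorphism ring of $\kD(e)$ with kernel $\Pextsix(G,H)$. This kernel lies in the $\Ext$-part, which has square zero. So invertible elements lift, and surjectivity follows from Theorem~\ref{t:KG}(3).

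Let $\phi\in\Aut(\A)$ act trivially on $\kD(e)$, so that $x=[\phi]-1\in\Pextsix(G,H)$. By \eqref{eq:pext}, $x=\partial(t_k)_k$ for some $t_k\colon G^k\to H$, where $\partial$ is the connecting map of \eqref{eq:tel}. Finitely supported families lie in the image of $(1-\theta)^*$ and are therefore killed by $\partial$.

We have $\ksix(\Sus(c_0\otimes e))=\bigoplus_{n\in\N}H$. Define $\tilde t_k\colon G^k\to\bigoplus_nH$ to have $n$th coordinate $t_k$ for $n\leq k$, and $0$ for $n>k$. Then $\tilde x=\partial(\tilde t_k)_k$ is an element of $\kkE(e,c_0\otimes e)$ whose evaluation at every $n\in\N$ is $x$. Add its image in $\kkE(e,C(Y)\otimes e)$ to the class of $a\mapsto1\otimes a$. The sum evaluates to $[\phi]$ at every $n\in\N$, and to $1$ at $\infty$.

By Theorem~\ref{t:KG}(1), this sum is the class of an ideal-full $\Phi$. The evaluations $\Phi_n$ and $\Phi_\infty$ are ideal-full. By Theorem~\ref{t:KG}(2), they are asymptotically unitarily equivalent to $\phi$ and to the identity, respectively. Since $\Phi_n\to\Phi_\infty$ pointwise, $\phi$ is approximately inner.

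The last two sentences of the theorem follow from Theorem~\ref{t:amend} and Corollary~\ref{c:graph}.
\end{proof}

By Remark~\ref{r:graph}, we obtain $\Aut(\A)/\CInn(\A)\cong\Aut_\Lambda(\kE(e))$ for the stabilization of every purely infinite graph algebra with exactly one non-trivial ideal. Neither finite generation nor semiprojectivity is required. For general finitely generated $K$-theory, the defect groups measure what $\kE$ misses.

\begin{corol}\label{c:aut}
Suppose that $G$ is finitely generated. Then every approximately inner automorphism of $\A$ is asymptotically inner. The natural map
$$\Aut(\A)/\CInn(\A)\longrightarrow\Aut_\Lambda(\kE(e))$$
has finite kernel isomorphic to $\Def^1(G,H)$, and its image has finite index $|\Def^2(G,H)|$.
\end{corol}

\begin{proof}
Here $\Gamma^\cF_{e,e}$ is an isomorphism. By Theorem~\ref{t:aut}, $\Aut(\A)/\CInn(\A)$ is the unit group of $\kkE(e,e)$, and Theorem~\ref{t:KG}(2) gives the first assertion.

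The rings $\kkE(e,e)$ and $\End_\Lambda(\kE(e))$ map onto $\End(G)$, with kernels $J=\Extsix(G,H)$ and $J_\cC$. Both kernels have square zero, the second by Lemma~\ref{l:nat}. Hence both unit groups map onto $\Aut(G)$, with kernels $1+J\cong J$ and $1+J_\cC\cong J_\cC$. On unit groups, $\Gamma$ therefore has kernel $1+\ker\Gamma$, and its image has index $[J_\cC:\Gamma(J)]=|\coker\Gamma|$. Now apply Theorem~\ref{thm:main}(1).

The group $\Def^1(G,H)$ is finite by Lemma~\ref{l:basic}(2). The group $\Def^2(G,H)$ is a quotient of $\prod_i\Hom(Z_iG,Z_{i+1}H)/\pi\Hom(Z_iG,H_i)$, which embeds in the finite group $\prod_i\Ext(Z_iG,Z_iH)$.
\end{proof}

\begin{remar}
Combine this with Theorem~\ref{t:counter}. If $G=V_1\oplus V_5$, then $\A$ has an automorphism which acts trivially on $\kE(e)$ but is not approximately inner. If $G=V_1\oplus V_4$, then the automorphisms of $\kE(e)$ that are induced by automorphisms of $\A$ form a subgroup of index $p^2$. In both cases the $K$-groups are finite and the exponential map is zero.
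\end{remar}

\end{document}
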